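\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\def\Dscr{{\cal D}}
\def\Lscr{{\cal L}}
\def\eps{\varepsilon}

\title{Almost Condorcet domains and tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of linear orders on $n$ alternatives on which majority voting never
cycles has at most exponential size. We determine how large the set can be if
voters drawn from it at random may produce a cycle with probability at most
$\eps$. For three voters and every $0\le\eps<1$, the maximum size is
$\min\{n!,\,(1+\eps n)^{n/2}/(1-\eps)\}$, up to a factor
$2^{O(n\sqrt{\log n})}$. For every fixed odd number $N\ge3$ of voters, the
largest sets on which the probability of a cycle tends to zero have size
$(n!)^{1/2+o(1)}$. The sets attaining these bounds come from planar tilings
with large tiles.
\end{abstract}

\section{Introduction}

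How much diversity of preferences is consistent with a transitive majority?
The classical form of this question asks for the maximum size $f(n)$ of a
\emph{Condorcet domain} (CD), that is, a set of linear orders on $n$
alternatives from which no profile with a majority cycle can be formed.
Surveys are given in~\cite{Monj,PS}.

Danilov, Karzanov and Koshevoy~\cite{DKK} showed that the constructions of
Abello~\cite{Ab} and of Galambos and Reiner~\cite{GR}, as well as Fishburn's
alternating scheme~\cite{Fish}, all come from rhombus tilings. The best lower
bound at present, $f(n)=\Omega(2.2348^n)$, is due to Karpov, Markstr\"om,
Moros, Riis and Zhou~\cite{Spin}. Raz~\cite{Raz} proved that
$f(n)\le 2^{O(n)}$, so a CD contains only $(n!)^{o(1)}$ of the $n!$ orders.
Another line of research studies the \emph{probability} of a cycle for a
prescribed distribution of preferences~\cite{Geh,Kalai,Mossel}.

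This paper joins the two questions. We look for the largest domains on which a
cycle has probability at most $\eps$. The answer is very different from the
one for $\eps=0$: about $\sqrt{n!}$ orders can be admitted while the
probability of a cycle tends to zero, and the exponent $1/2$ is best possible
for every fixed odd number $N\ge 3$ of voters (Corollary~2). For three voters
we find the whole trade-off between size and probability (Theorem~4). For
domains of size $(n!)^\theta$ it reads as follows.
\begin{itemize}
\item If $0<\theta<1/2$, the least possible probability of a cycle is
$n^{2\theta-1+o(1)}$.
\item If $1/2<\theta\le1$, the greatest possible probability of a transitive
majority is $(n!)^{1/2-\theta+o(1)}$.
\end{itemize}
The upper bounds assume nothing about the structure of the domain, and they
are matched by a variant of the tiling construction.

We know of no earlier work on this extremal problem for $\eps>0$. Our results
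are sharp on the scale $n^{\Theta(n)}$; they do not improve the bounds on
$f(n)$ itself. The proofs are self-contained apart from standard facts on
entropy and graphs. The ideas borrowed from other areas are credited in the
Appendix.

\section{Linear orders and almost Condorcet domains}\label{sec:def}

Let $\Lscr(X)$ be the set of linear orders on a finite set $X$ of
alternatives, written as words. The restriction of $\sigma$ to $Y\subseteq X$
is denoted by $\sigma|_Y$, and its restriction to $X-x$ by $\sigma-x$. The
\emph{$\sigma$-distance} between two alternatives is the absolute difference
of their positions in $\sigma$. The natural order on $[n]=\{1,\ldots,n\}$, or
on a subset of it, is denoted by $\alpha$. All logarithms are binary.

Three orders are \emph{cyclic} on a triple of alternatives if their
restrictions to it have the form $xyz$, $yzx$, $zxy$. The majority relation of
three orders is transitive exactly when they are cyclic on no triple.
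\medskip

\textbf{Definitions.} Let $N\ge3$ be odd and let
$\emptyset\ne\Dscr\subseteq\Lscr([n])$. Draw $N$ orders from $\Dscr$
independently and uniformly, and let $p_N(\Dscr)$ be the probability that
their majority relation has a cycle. Put
$$
 f_N(n,\eps)=\max\{|\Dscr| \colon p_N(\Dscr)\le\eps\}.
$$
Thus $f_N(n,0)=f(n)$. Two orders $\sigma,\tau$ on $X\subseteq[n]$ are called
\emph{compatible} if the majority relation of $\alpha,\sigma,\tau$ is
transitive.
\medskip

Restrictions of compatible orders are compatible. If $p_3(\Dscr)\le\eps$, we
can fix the order of the first voter so that the conditional probability of a
cycle is at most $\eps$, and then rename the alternatives so that this order
is $\alpha$. Hence we may always assume that
\begin{itemize}
\item[($\ast$)] \emph{at most $\eps|\Dscr|^2$ ordered pairs of members of
$\Dscr$ are incompatible.}
\end{itemize}

\section{Tilings with large tiles and related domains}\label{sec:lower}

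A. Given positive integers $n$ and $K$, put $s=\lceil\sqrt{n/K}\,\rceil$. As
the set of alternatives, take any $n$-element subset $A$ of the grid
$[s]\times[\lceil n/s\rceil]$. A voter of \emph{type} $k\in[K]$ gives the
alternative $(i,j)$ the score
$$
 u_k(i,j)=ki+j.
$$
Let $\Dscr_k$ consist of all orders that list $A$ by nondecreasing $u_k$, the
ties being broken arbitrarily.

The function $u_k$ takes at most $(s-1)K+\lceil n/s\rceil\le3\sqrt{nK}$
values. If the value $v$ is taken $n_v$ times, then
$|\Dscr_k|=\prod_v n_v!$. A multinomial coefficient of order $n$ with $V$
parts is at most $V^n$, and $n!\ge(n/e)^n$. Therefore,
\begin{equation}\label{eq:size}
 |\Dscr_k|\ \ge\ \frac{n!}{(3\sqrt{nK})^n}\ \ge\
 B:=\Big(\frac{n}{81K}\Big)^{n/2}.
\end{equation}

\textbf{Proposition 1.} \emph{If an odd number of voters have distinct types,
then their majority relation is the order of the voter of median type.}
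\medskip

\emph{Proof.} Let there be $2r+1$ voters, and let the median one, of type
$k_0$, put $x$ before $y$. The function $k\mapsto u_k(y)-u_k(x)$ is affine,
is not identically zero, and is nonnegative at $k_0$. So it is positive for
all $k>k_0$ or for all $k<k_0$. In either case $r$ further voters put $x$
before $y$. \hfill$\Box$
\medskip

\textbf{Remark.} Represent $(i,j)$ by the line $k\mapsto ki+j$. In the tiling
dual to this arrangement of lines, a point where $h$ lines meet becomes a tile
with $2h$ sides. A voter of type $k$ passes through a chain of such tiles and
is free to cross each of them in any of $h!$ ways. If one order is taken from
each of $\Dscr_1,\ldots,\Dscr_K$, then every pair of alternatives is reversed
at most once along this sequence. Up to renaming, these orders form a chain in
the weak Bruhat order, so they lie in a CD of tiling type~\cite{DKK}. This CD
depends on the orders chosen.
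\medskip

B. We draw two consequences.
\medskip

\textbf{Theorem 1.} \emph{For every odd $N\ge3$, every $n\ge1$ and every
$0\le\eps<1$,}
$$
 f_N(n,\eps)\ \ge\ (36N)^{-n}(1+\eps n)^{n/2}.
$$

\emph{Proof.} If $\eps n<N^2$, the right-hand side is less than $1$. Otherwise
put $K=\lceil N^2/\eps\rceil$, so that $K\le n$ and $K\le 2N^2/\eps$.

If $B\ge K$, choose pairwise disjoint subsets of $\Dscr_1,\ldots,\Dscr_K$ of
size $\lfloor B/K\rfloor$ each, and let $\Dscr$ be their union. Then
$|\Dscr|\ge B/2$. A uniform member of $\Dscr$ has a uniform type, so
Proposition~1 gives $p_N(\Dscr)\le\binom N2/K\le\eps$. If $B<K$, take a single
order. In both cases
$$
 f_N(n,\eps)\ge2^{-n}B\ge\Big(\frac{\eps n}{648N^2}\Big)^{n/2}
 \ge\Big(\frac{1+\eps n}{1296N^2}\Big)^{n/2}. \eqno\Box
$$

\textbf{Proposition 2.} \emph{Three independent uniform orders on $[n]$ have a
transitive majority with probability at least $(2^{12}\sqrt n)^{-n}$.}
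\medskip

\emph{Proof.} Take $K=3$. Choose an order from each of
$\Dscr_1,\Dscr_2,\Dscr_3$ and a bijection $A\to[n]$. This gives three orders
on $[n]$ with a transitive majority. The choices can be recovered from these
orders: the positions of an alternative in the first two determine its scores
$u_1,u_2$, and hence the point of $A$. So the probability is at least
$n!B^3/(n!)^3\ge(n/243)^{3n/2}n^{-2n}$, and $243^{3/2}<2^{12}$.
\hfill$\Box$

\section{Compatible pairs of linear orders}\label{sec:pairs}

We turn to upper bounds. An order may be compatible with all other orders, as
$\alpha$ is. Nevertheless, in each compatible pair one of the members belongs
to a short list determined by the other. Let $n\ge2$ and put $\ell=1+\log n$.
\medskip

\textbf{Theorem 2.} \emph{Let $X\subseteq[n]$ and $|X|=m$. To each
$\tau\in\Lscr(X)$ one can assign a set $\Gamma(\tau)\subseteq\Lscr(X)$ with
$$
 |\Gamma(\tau)|\le(16\ell^3)^m\sqrt{m!}
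$$
so that $\sigma\in\Gamma(\tau)$ or $\tau\in\Gamma(\sigma)$ whenever $\sigma$
and $\tau$ are compatible.}
\medskip

The proof occupies parts A--C below.
\medskip

A. We describe a random procedure which is given $x\in X$, the order $\tau$
and the order $\sigma-x$, and tries to guess $\sigma$. Every order is padded
with a dummy element at each end, which is used whenever an element called for
below does not exist. If an instruction still cannot be carried out, the
procedure gives no output.

First the procedure chooses a \emph{split}, that is, a pair of disjoint sets
$U^-,U^+\subseteq X-x$. The choice is uniform among the following options.
\smallskip

\emph{Two splits of the first kind.} Let $U$ be the set of those $y$ for which
$\alpha$ and $\tau$ disagree on $\{x,y\}$. Let $\mu'$ be the majority order of
$\alpha-x$, $\sigma-x$, $\tau-x$. Insert $x$ into $\mu'$ by one of two rules.
\begin{itemize}
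\item[(R1)] Put $x$ immediately after the last element of $\mu'$ that precedes
$x$ in both $\alpha$ and $\tau$.
\item[(R2)] Find the first element $y$ of $\mu'$ that follows $x$ in both
$\alpha$ and $\tau$. Among the elements before $y$ in $\mu'$, find the last
one that follows $x$ in $\alpha$, and put $x$ immediately after it.
\end{itemize}
Let $U^-$ and $U^+$ be the parts of $U$ before and after the inserted $x$.
\smallskip

\emph{Splits of the second kind.} For a power of two $c\in[n]$, let $U$ be the
set of those $y\in X-x$ whose $\tau$-distance from $x$ is less than $c$. Let
$U^-$ and $U^+$ be the parts of $U$ before and after $x$ in $\alpha$.
\smallskip

Next the procedure chooses $a\in[n]$ with probability proportional to $1/a$.
Finally, with probability $1/2$ each, it inserts $x$ into $\sigma-x$ either at
distance $a$ after the last element of $U^-$ or at distance $a$ before the
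first element of $U^+$.

Let $\kappa_x(\sigma|\tau)$ be the probability that the output is $\sigma$.
For fixed $\tau$ and $\sigma-x$, the sum of these numbers over all positions
of $x$ is at most $1$.

Call a split \emph{correct} if, in $\sigma$, all of $U^-$ precedes $x$ and all
of $U^+$ follows $x$. There are at most $\ell+2\le2\ell$ options, and
$\sum_{a\le n}1/a\le\ell$. So for any correct split we have
\begin{equation}\label{eq:kappa}
 \kappa_x(\sigma|\tau)\ge\frac1{4\ell^2a},
\end{equation}
where $a\le m$ is the $\sigma$-distance from $x$ to the nearest element that
belongs to $U$ or is a dummy.
\medskip

B. Let $\sigma,\tau$ be compatible, and let $\mu$ be the majority order of
$\alpha,\sigma,\tau$. We claim that \emph{for each $x$, a split of the first
kind is correct either for guessing $\sigma$ from $\tau$ or for guessing
$\tau$ from $\sigma$.}

On a pair where $\alpha$ and $\tau$ disagree, $\sigma$ agrees with $\mu$. So
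it suffices to show that, after possibly exchanging $\sigma$ and $\tau$, one
of the two rules puts $x$ in its true place in $\mu$. If $x$ is first in
$\mu$, then (R1) does so. Otherwise let $v$ be the immediate predecessor of
$x$ in $\mu$.

Suppose that $v$ precedes $x$ in $\alpha$. Then it also does so in one of the
other two orders, say $\tau$. Every element preceding $x$ in both $\alpha$ and
$\tau$ precedes it in $\mu$. Hence (R1) puts $x$ immediately after $v$.

Suppose that $v$ follows $x$ in $\alpha$. Let $y$ be the first element after
$x$ in $\mu$ that follows $x$ in $\alpha$; it may be the final dummy. Then $y$
follows $x$ in one of the other two orders, say $\tau$, and it is the element
$y$ of (R2). All elements between $x$ and $y$ in $\mu$ precede $x$ in
$\alpha$. Hence (R2) puts $x$ immediately after $v$. The claim is proved.
\smallskip

Assume that a split of the first kind is correct for guessing $\sigma$. Let
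$a$ be as in~\eqref{eq:kappa}, and let $a_x$ be the largest power of two not
exceeding $a$. If the $\sigma$-distance from $x$ to $y$ is less than $a_x$,
then $y\notin U$, so $\tau$ and $\alpha$ agree on $\{x,y\}$. This says that
the split of the second kind with $c=a_x$ is correct for guessing $\tau$ from
$\sigma$. Let $b$ be the corresponding $\tau$-distance in~\eqref{eq:kappa},
and let $b_x$ be the largest power of two not exceeding $b$.

In the other case of the claim we argue symmetrically, finding $b_x$ first.
Either way we obtain powers of two $a_x,b_x\le m$ such that
\begin{equation}\label{eq:prod}
 \kappa_x(\sigma|\tau)\,\kappa_x(\tau|\sigma)\ge\frac1{64\ell^4a_xb_x},
\end{equation}
and no other alternative has both $\sigma$-distance less than $a_x$ and
$\tau$-distance less than $b_x$ from $x$.

Fix powers of two $a,b\le m$. Cut $\sigma$ into $\lceil m/a\rceil$ intervals
of length at most $a$, and $\tau$ into $\lceil m/b\rceil$ intervals of length
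at most $b$. An interval of $\sigma$ and an interval of $\tau$ share at most
one $x$ with $(a_x,b_x)=(a,b)$. So there are at most $4m^2/(ab)$ such $x$.
Summing over the at most $\ell^2$ pairs $(a,b)$ gives
$\sum_x a_xb_x\le4m^2\ell^2$. By~\eqref{eq:prod} and the inequality of
arithmetic and geometric means,
\begin{equation}\label{eq:mean}
 \prod_{x\in X}\big(\kappa_x(\sigma|\tau)\,\kappa_x(\tau|\sigma)\big)^{1/m}
 \ge\frac1{256\ell^6m}.
\end{equation}

C. For arbitrary $\sigma,\tau\in\Lscr(X)$, define a weight by induction on
$m=|X|$. Put $w=1$ if $X$ is empty, and otherwise
$$
 w(\sigma|\tau)=\prod_{x\in X}
 \big(w(\sigma-x\,|\,\tau-x)\,\kappa_x(\sigma|\tau)\big)^{1/m}.
$$
Bounding this geometric mean by the arithmetic one, we get
$\sum_\sigma w(\sigma|\tau)\le1$ by induction. For compatible $\sigma,\tau$,
induction and~\eqref{eq:mean} give
$$
 w(\sigma|\tau)\,w(\tau|\sigma)\ge\frac1{(256\ell^6)^m\,m!}.
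$$
Hence the sets
$\Gamma(\tau)=\{\sigma\colon w(\sigma|\tau)\ge(16\ell^3)^{-m}/\sqrt{m!}\}$
have the properties required in Theorem~2. \hfill$\Box$
\medskip

\textbf{Corollary 1.} \emph{For $n\ge2$ and $0\le\eps<1$,}
$$
 f_3(n,\eps)\le\frac{2(16\ell^3)^n\sqrt{n!}}{1-\eps}.
$$

Indeed, a domain satisfying ($\ast$) contains at least $(1-\eps)|\Dscr|^2$
ordered compatible pairs, and by Theorem~2 it contains at most
$2|\Dscr|(16\ell^3)^n\sqrt{n!}$ of them.

\section{Compatible collections and their windows}\label{sec:windows}

Corollary~1 does not improve as $\eps$ tends to zero. For small $\eps$ we
shall use the fact that a sample of about $1/\eps$ voters is mostly pairwise
compatible. In this section we show that among many pairwise compatible
orders, some two have short intervals with a large common part.

Put
$$
 d=\lceil\sqrt{\log n}\,\rceil,\qquad R=2^d.
$$
Then $R^d\ge n$, and $R$ grows faster than any power of $\log n$. Throughout
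this section, $n$ exceeds a suitable absolute constant.

Given an integer $t$, cut each order on $[n]$ into consecutive intervals of
length $t$, the last one being possibly shorter. We call them the
\emph{windows} of the order.
\medskip

\textbf{Theorem 3.} \emph{Let $R^{25}\le t\le n$ and $Mt\ge R^{24}n$. Let
$\sigma_1,\ldots,\sigma_M\in\Lscr([n])$ be pairwise compatible. Suppose that
some alternatives are marked in each $\sigma_i$, with at least $Mn/R$ marks in
total. Then there are $i\ne j$, a window of $\sigma_i$ and a window of
$\sigma_j$ which share at least $t/R^{16}$ alternatives marked in both
orders.}
\medskip

\emph{Proof.} Suppose not. Put $u=t/R^5$ and $z=R^2t$.
\smallskip

A. \emph{Choosing an interval of alternatives.} Call a window \emph{rich} if
it has at least $t/(4R)$ marks. There are at most $2Mn/t$ windows, so the rich
ones carry at least $Mn/(2R)$ marks. Their number is therefore at least
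$Mn/(2Rt)$.

Divide the integer interval $[R^d]$ into $R$ equal intervals, its
\emph{children}, and repeat this down to singletons. Given a rich window,
start from $[R^d]$ and, as long as possible, pass to a child containing at
least one fifth of the window's marks in the current interval. We stop at an
interval $I$ containing
$$
 h\ge 5^{-d}t/(4R)\ge5Ru
$$
marks; here we use $5^d=R^{\log5}$ and $\log 5<3$. Since $h>1$, the interval
$I$ is not a singleton, and each of its children has fewer than $h/5$ marks.

The shortest initial run of children with at least $h/5$ marks has fewer than
$2h/5$ marks, and the same holds for the shortest such final run. Hence some
child $J$ between these two runs has at least $h/(5R)$ marks. So the window
has at least $u$ marked elements in each of the following three sets: $J$, the
part of $I$ below $J$, and the part of $I$ above $J$. We call $J$ the
\emph{label} of the window. The marked elements of the window that lie in $J$
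form its \emph{core}.

All labels are contained in $[n]$ and belong to $d$ levels of the subdivision.
So the sizes of the distinct labels sum to at most $dn$, and some $J$ is the
label of at least
\begin{equation}\label{eq:label}
 \frac{M|J|}{2dRt}\ \ge\ \frac{20M|J|}{z}
\end{equation}
windows. Fix this $J$ and its parent $I$. From now on we consider only windows
with label $J$. The elements of $I$ below $J$ are called \emph{low}, and those
above $J$ are called \emph{high}.

Different windows of one order are disjoint. So, by our supposition, the cores
of any two windows share fewer than $t/R^{16}$ elements. It follows that
\begin{itemize}
\item[($\ast\ast$)] \emph{for any set $Z$ with $|Z|\le z$, fewer than $R^9$
windows have at least $u/R$ core elements in $Z$.}
\end{itemize}
Indeed, $R^9$ such cores would cover at least
$R^9u/R-\frac12R^{18}t/R^{16}=R^3t-\frac12R^2t>z$ elements of $Z$.

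Since $|J|\ge u$ and $M\ge R^{24}$, the number in~\eqref{eq:label} exceeds
$R^9$. All cores lie in $J$, so ($\ast\ast$) implies $|J|>z$.
\smallskip

B. \emph{Grouping the windows.} In each order, list the windows with label $J$
from left to right, and divide the list into consecutive \emph{groups} of
five, discarding at most four windows. By~\eqref{eq:label} and $|J|>z$, we
obtain at least $3M|J|/z$ groups.

For a group $g=(W_1,\ldots,W_5)$, let $C_g$ be the core of $W_3$. Let its
\emph{zone} $Z_g$ consist of all elements of $J$ that stand, in the order
containing $g$, anywhere from the beginning of $W_1$ to the end of $W_5$. The
zones coming from one order are disjoint subsets of $J$. So at most $M|J|/z$
groups have $|Z_g|>z$. We discard them, and at least $2M|J|/z$ groups remain.

Draw an arrow $g\to g'$ if $g\ne g'$ and $|C_g\cap Z_{g'}|\ge u/R$. By
($\ast\ast$), each group receives at most $R^9-1$ arrows. By Tur\'an's
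theorem, there is a set $G$ containing at least a fraction $1/(2R^9)$ of the
groups and spanning no arrow. Thus
\begin{equation}\label{eq:noarrow}
 |C_g\cap Z_{g'}|<u/R\qquad\mbox{for distinct } g,g'\in G.
\end{equation}
Using $Mt\ge R^{24}|J|$ and $|I|=R|J|$, we also have
\begin{equation}\label{eq:G}
 |G|\ \ge\ \frac{M|J|}{R^{11}t}\ \ge\ \frac{R^{13}|J|^2}{t^2}
 \ =\ R\,\frac{|I|^2}{u^2}.
\end{equation}

C. \emph{A short cycle of groups.} Consider pairs $(a,b)$ with $a$ low and $b$
high. Such a pair is an \emph{entrance} of the group $(W_1,\ldots,W_5)$ if
$b\in W_1$ and $a\in W_2$. It is an \emph{exit} if $b\in W_4$ and $a\in W_5$.
Each group has at least $u^2$ entrances and at least $u^2$ exits, and none of
its entrances is one of its exits.

Select each pair independently with probability $u^{-2}$, and form a
multigraph whose vertices are the selected pairs. Each $g\in G$ that has a
selected entrance and a selected exit contributes exactly one edge, joining
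one such entrance to one such exit.

The expected number of vertices is at most $|I|^2/u^2$. The expected number of
edges is at least $(1-1/e)^2|G|>|G|/3$. By~\eqref{eq:G}, in some outcome there
are more than twice as many edges as vertices. This multigraph has a subgraph
of minimum degree at least $3$. As it has at most $n^2$ vertices, it contains
a cycle of length at most $4\log n+2\le R$, where two parallel edges count as
a cycle.
\smallskip

D. \emph{Using compatibility.} Call $x\in J$ \emph{early} for the pair $(a,b)$
if some $\sigma_i$ restricts to $xba$, and \emph{late} if some $\sigma_j$
restricts to $bax$. It cannot be both, because $\alpha$ restricts to $axb$,
and the orders $axb$, $xba$, $bax$ are cyclic.

An element of $C_g$ is late for every entrance of $g$ and early for every exit
of $g$. An element of $J\setminus Z_g$ is either early for all entrances and
exits of $g$, or late for all of them.

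Take an edge $g$ of our cycle and an element $x\in C_g$. Then $x$ is late for
one end of $g$ and early for the other. Following the rest of the cycle from
one end to the other, we see that $x\in Z_{g'}$ for some edge $g'\ne g$. So
$C_g$, which has at least $u$ elements, is covered by fewer than $R$ zones of
other members of $G$. This contradicts~\eqref{eq:noarrow}. \hfill$\Box$

\section{The largest domains for three voters}\label{sec:main}

We are ready for the main result. Put
$$
 F(n,\eps)=\min\Big\{n!,\ \frac{(1+\eps n)^{n/2}}{1-\eps}\Big\}.
$$

\textbf{Theorem 4.} \emph{There is an absolute constant $C$ such that, for all
$n\ge2$ and $0\le\eps<1$,}
$$
 2^{-Cn}F(n,\eps)\ \le\ f_3(n,\eps)\ \le\ 2^{Cn\sqrt{\log n}}F(n,\eps).
$$

\emph{Proof of the lower bound.} For $\eps\le1/2$, apply Theorem~1. For
$\eps>1/2$, take the largest $m\in\{0,\ldots,n\}$ with
$(2^{12}\sqrt n)^{-m}\ge2(1-\eps)$. If $m=n$, then Proposition~2 gives
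$f_3(n,\eps)=n!$.

Otherwise, use Theorem~1 to choose a domain $\Dscr'$ on $[n]\setminus[m]$ with
$p_3(\Dscr')\le1/2$. Let $\Dscr$ consist of all words formed by an arbitrary
order on $[m]$ followed by a member of $\Dscr'$. The two parts of a uniform
member of $\Dscr$ are independent, so $p_3(\Dscr)\le\eps$ by Proposition~2.
Since $k^k\ge e^{-n}n^k$ for $0\le k\le n$,
$$
 |\Dscr|\ge m!\;108^{-n}\Big(\frac{n-m}2\Big)^{(n-m)/2}
 \ge2^{-O(n)}n^{n/2}n^{m/2}.
$$
The maximality of $m$ gives $n^{m/2}\ge2^{-O(n)}/(1-\eps)$, as required.
\medskip

\emph{Proof of the upper bound.} The bound $n!$ is trivial. By increasing $C$,
we may assume that $n$ is large. Let $R$ be as in Section~\ref{sec:windows},
and put
$$
 t=\lceil R^{25}(1+\eps n)\rceil .
$$
If $t>n$, then $n!\le R^{25n}(1+\eps n)^n$, and Corollary~1 suffices. So let
$t\le n$, and put $M=\lceil2R^{24}n/t\rceil$. Then $M\le3n/(R(1+\eps n))$,
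whence $M\le n$ and $M\eps\le1/4$.

Given a list of at most $M$ orders, call an order $\sigma$ \emph{describable}
from this list if all but at most $n/R$ alternatives can be partitioned into
\emph{pieces} $P$ with the following properties:
\begin{itemize}
\item[(i)] $|P|\ge t/R^{16}$, and $P$ lies in one window of $\sigma$;
\item[(ii)] for some $\tau$ in the list, $P$ lies in one window of $\tau$ and
$\sigma|_P\in\Gamma(\tau|_P)$.
\end{itemize}

We count the orders describable from a fixed list. A window contains at most
$R^{16}$ pieces. So there are at most $(R^{16}+1)^n$ ways to say, for each
position, which piece of its window occupies it, if any. The positions outside
the pieces can be filled in at most $n^{n/R}\le2^n$ ways.

It remains to fill in the pieces. A piece has a known size $p$, with
$R^9\le t/R^{16}\le p\le t$. For it there are at most
\begin{itemize}
\item $n^2\le2^p$ choices of the order $\tau$ and of its window;
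\item $\binom tp\le(eR^{16})^p$ choices of the set $P$ in that window;
\item $(16\ell^3\sqrt t)^p$ choices of $\sigma|_P$, by Theorem~2.
\end{itemize}
Multiplying, we find that the number of describable orders is at most
$$
 T:=(R^{33}\sqrt t)^n\le R^{46n}(1+\eps n)^{n/2}.
$$

It suffices to prove that a domain $\Dscr$ satisfying ($\ast$) has
$|\Dscr|<4T$. Suppose not, and draw $\sigma_1,\ldots,\sigma_M$ from $\Dscr$
independently and uniformly. The probability that $\sigma_i$ is incompatible
with one of the others is at most $M\eps\le1/4$. Since $\sigma_i$ is
independent of the others, the probability that it is describable from them is
at most $T/|\Dscr|\le1/4$. Fix an outcome in which neither event occurs for
$M'\ge M/2$ of the indices. The corresponding orders are pairwise compatible,
and $M't\ge R^{24}n$.

Mark all alternatives in each of these $M'$ orders. While at least $M'n/R$
marks remain, repeat the following step. By Theorem~3, there are $i\ne j$ and
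a set $P$ of at least $t/R^{16}$ alternatives which are marked in both
$\sigma_i$ and $\sigma_j$ and lie in one window of each. By Theorem~2, after
possibly exchanging $i$ and $j$, we have $\sigma_i|_P\in\Gamma(\sigma_j|_P)$.
Declare $P$ a piece of $\sigma_i$, and erase its marks in $\sigma_i$.

When the process stops, one of the $M'$ orders has fewer than $n/R$ marks
left. Its pieces are disjoint and satisfy (i) and (ii). So it is describable
from the other orders, a contradiction. \hfill$\Box$

\section{Any odd number of voters}\label{sec:many}

For more than three voters the reduction to compatible pairs is not available.
We use a different argument, which needs much less: it is enough that
\emph{each single triple} of alternatives is rarely cyclic. Let $H$ denote
Shannon entropy.
\medskip

\textbf{Theorem 5.} \emph{For every $\delta>0$ there are $\eta>0$ and $C$ with
the following property. Let $\sigma$ be a random order on $[n]$. Suppose that,
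for each triple of alternatives, three independent copies of $\sigma$ are
cyclic on this triple with probability at most $\eta$. Then}
$$
 H(\sigma)\le\Big(\frac12+\delta\Big)n\log n+Cn.
$$

We begin with a fact about grids. Call a set $S\subseteq[q]^L$ \emph{acyclic}
if there are no three points of $S$ and three coordinates which order these
points strictly and cyclically.
\medskip

\textbf{Proposition 3.} \emph{If $L\ge2$ and $S\subseteq[q]^L$ is acyclic,
then $|S|\le6^{L-2}q^2$.}
\medskip

\emph{Proof.} The case $L=2$ is trivial. Let $L=3$. Obtain $S'$ from $S$ by
deleting the lowest point of $S$ on every axis-parallel line. Obtain $S''$
from $S'$ by deleting the highest point of $S'$ on every such line.

Suppose that $c\in S''$. From $c$ we can move up in any direction to a point
of $S'$, and then down in any direction to a point of $S$. So $S$ contains
three points whose differences from $c$ have the signs
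$$
 (+,-,0),\qquad(0,+,-),\qquad(-,0,+).
$$
The three coordinates order these points strictly and cyclically. Hence $S''$
is empty. This means that $S$ is covered by six sets, on each of which
forgetting a suitable coordinate is injective.

For any $L\ge3$, apply this to the projection of $S$ to the first three
coordinates, and take preimages. Then $S$ is covered by six sets, each of
which projects injectively onto an acyclic subset of $[q]^{L-1}$. Induction
completes the proof. \hfill$\Box$
\medskip

\emph{Proof of Theorem 5.} Take an integer $L\ge3$ with $4/L\le\delta$, and
put
$$
 q=2^{L^2},\qquad\eta=L^{-6}q^{-6L},\qquad\theta=\frac12+\frac4L.
$$
Choose $m_0\ge q$ so that $q^{L+1}\log(m+1)\le m$ for all $m\ge m_0$, and put
$C=\log m_0$. We prove by induction on $m=|X|$ that
\begin{equation}\label{eq:ind}
 H(\sigma|_X)\le\theta m\log m+Cm
\end{equation}
for every nonempty $X\subseteq[n]$. This is trivial for $m<m_0$, so let
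$m\ge m_0$.
\smallskip

A. Let $\sigma_1,\ldots,\sigma_{L+1}$ be independent copies of $\sigma|_X$. If
$x$ has position $r$ in $\sigma_i$, put $Y_i(x)=\lceil qr/m\rceil\in[q]$. For
fixed orders, regard the $Y_i$ as random variables on the uniform probability
space $X$, and write $H_X$ for entropy on this space. Each value of $Y_i$ is
taken at most $2m/q$ times, so $H_X(Y_i)\ge L^2-1$.

Let $h_k$ be the expectation of $H_X(Y_1,\ldots,Y_k)$ over the orders. By
Han's inequality~\cite{Han}, $L$ times the joint entropy of $L+1$ variables is
at most the sum of the joint entropies of their $L$-element subfamilies. By
symmetry,
\begin{equation}\label{eq:han}
 h_{L+1}\le(1+1/L)\,h_L .
\end{equation}

The values of $Y=(Y_1,\ldots,Y_L)$ partition $X$ into \emph{cells}. Let
$S\subseteq[q]^L$ be the set of values whose cells have at least $q^{-2L}m$
elements. If $S$ is not acyclic, then some three of
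$\sigma_1,\ldots,\sigma_L$ are cyclic on at least $q^{-6L}m^3$ ordered triples
of alternatives. By Markov's inequality, this happens with probability at most
$L^3q^{6L}\eta=L^{-3}$. Since always $H_X(Y)\le L\log q=L^3$, this event
contributes at most $1$ to $h_L$.

The cells outside $S$ contain at most a fraction $q^{-L}$ of $X$. Conditioning
on whether $Y\in S$, we get
$H_X(Y)\le1+\log|S|+q^{-L}\log q^L\le\log|S|+2$. Now Proposition~3 yields
\begin{equation}\label{eq:hL}
 L^2-1\ \le\ h_L\ \le\ 2L^2+(L-2)\log6+3\ \le\ 2L^2+3L.
\end{equation}

B. Fix $\sigma_1,\ldots,\sigma_L$, and hence the cells. The order
$\sigma_{L+1}$ is determined by its restrictions to the cells and by the word
that records the cell at each position.

The sizes $m_c$ of the nonempty cells are at most $2m/q<m$. By induction, the
total entropy of the restrictions is at most
$$
 \sum_c(\theta m_c\log m_c+Cm_c)=\theta m\log m+Cm-\theta mH_X(Y).
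$$

To specify the word, first give the number of alternatives with each value of
$(Y,Y_{L+1})$. There are at most $(m+1)^{q^{L+1}}\le2^m$ such tables. The
number of words with a given table is a product of multinomial coefficients,
one for each value of $Y_{L+1}$. Its logarithm is at most
$$
 mH_X(Y\,|\,Y_{L+1})\le m\big(H_X(Y,Y_{L+1})-L^2+1\big).
$$

Adding these bounds and averaging over the orders, we obtain
$$
 H(\sigma|_X)\le\theta m\log m+Cm+m\,(h_{L+1}-L^2+2-\theta h_L).
$$
Finally, \eqref{eq:han} and \eqref{eq:hL} give
$$
 h_{L+1}-L^2+2\le\Big(\frac12+\frac1L\Big)h_L+\frac{3L}2+2\le\theta h_L,
$$
because $3L/2+2\le3(L^2-1)/L$ for $L\ge3$. This proves~\eqref{eq:ind}.
\hfill$\Box$
\medskip

\textbf{Corollary 2.} \emph{Fix an odd $N\ge3$, and let $\eps_n\to0$. Then
$f_N(n,\eps_n)\le(n!)^{1/2+o(1)}$. If, in addition, $\eps_n=n^{-o(1)}$, then}
$$
 f_N(n,\eps_n)=(n!)^{1/2+o(1)}.
$$

\emph{Proof.} Let $N=2r+1$ and $p_N(\Dscr)\le\eps_n$. Let $p_1,p_2,p_3$ be the
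probabilities that a uniform member of $\Dscr$ restricts to $xyz$, $yzx$,
$zxy$, respectively. A profile with $r$, $r$ and $1$ voters of these three
kinds has a cycle. So $\min_i p_i\le\eps_n^{1/N}$. The same holds for the
other three orders on $\{x,y,z\}$.

Therefore three voters are cyclic on any given triple with probability at most
$12\eps_n^{1/N}$, which tends to zero. The upper bound follows from Theorem~5,
since a uniform member of $\Dscr$ has entropy $\log|\Dscr|$. The lower bound
is Theorem~1. \hfill$\Box$

\section{Some reformulations}

Theorem~4 can be read as a statement on how often the Condorcet paradox must
occur on a domain of a given size. Let $\pi_n(\theta)$ be the minimum of
$p_3(\Dscr)$ over all $\Dscr\subseteq\Lscr([n])$ with $|\Dscr|\ge(n!)^\theta$.
\medskip

\textbf{Proposition 4.} \emph{Let $\theta$ be fixed and $n\to\infty$.}

(i) \emph{If $0<\theta<1/2$, then $\pi_n(\theta)=n^{2\theta-1+o(1)}$.}

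(ii) \emph{If $1/2<\theta\le1$, then
$1-\pi_n(\theta)=(n!)^{1/2-\theta+o(1)}$.}
\medskip

\emph{Proof.} By Theorem~4, for fixed $0<\gamma<1$ and $0<\beta<1/2$,
$$
 f_3(n,n^{-\gamma})=(n!)^{(1-\gamma)/2+o(1)},\qquad
 f_3\big(n,1-(n!)^{-\beta}\big)=(n!)^{1/2+\beta+o(1)}.
$$
Also, $\pi_n(\theta)\le\eps$ holds exactly when $f_3(n,\eps)\ge(n!)^\theta$.
This gives both assertions for $\theta<1$. The case $\theta=1$ follows from
Proposition~2 and Corollary~1. \hfill$\Box$
\medskip

\textbf{Remark.} Two questions are left open. The first is whether the factor
$2^{Cn\sqrt{\log n}}$ in Theorem~4 can be replaced by $2^{Cn}$. This would
extend Raz's exponential bound to all $\eps=O(1/n)$, and by Theorem~1 that
bound fails once $\eps n\to\infty$. The second is whether Proposition~4(i)
holds for every fixed odd number $N\ge5$ of voters. Theorem~1 supplies the
construction for all such $N$.

\section*{Appendix}

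We list the earlier ideas on which the proofs draw.

\subsection*{Rothstein and Elekes}

Proposition~1 is a form of the representative voter theorem for
single-crossing preferences~\cite{Roth}. The lines $k\mapsto ki+j$ are those
of Elekes's example showing that the Szemer\'edi--Trotter incidence bound is
tight (see~\cite[Ch.~4]{Mat}). In Section~\ref{sec:lower}, the points where
many lines meet are used as ties, which a voter may break freely as long as no
other voter has the same type.

\subsection*{Cuttings and partitions}

Theorem~3 plays the role of the cutting lemma for line
arrangements~\cite[Ch.~4]{Mat}. The recursion in Theorem~5 is modelled on
planar partition trees~\cite{Mat92}. Neither geometric result applies
directly, since a domain with few cycles need not be represented by any
arrangement of curves.

Part A of the proof of Theorem~3 is a discrete version of Wolff's two-ends
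reduction~\cite{Wolff}. The distinction between early and late elements in
part~D is the one used in Reading's arc diagrams of permutations~\cite{Read}.

\subsection*{Klazar and Marcus}

For $L=3$, a bound $O(q^2)$ in Proposition~3 also follows from the theorem of
Klazar and Marcus~\cite{KM} on multidimensional matrices avoiding a
permutation pattern. The covering by six sets is what allows us to keep the
exponent $2$ in every dimension $L$.

\end{document}
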